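\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathcal V}
\newcommand{\maK}{\mathcal K}
\newcommand{\maA}{\mathcal A}
\newcommand{\GG}{\mathbf G}
\newcommand{\pa}{\partial}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\CIc}{\mathcal C^\infty_c}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{examples}[theorem]{Examples}

\begin{document}

\title[Lie structures on semialgebraic domains]{Lie structures for slowly varying metrics and well-posedness on semialgebraic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

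\begin{abstract}
We prove that a semialgebraic metric on an open subset of $\RR^n$ comes from a Lie structure at infinity preserved by Euclidean differentiation if, and only if, it is slowly varying in the sense of H\"ormander. The same holds in the presence of a boundary. As a consequence, every bounded semialgebraic domain, in any dimension and with arbitrary singularities, is conformal to a Lie manifold with boundary, and there is a largest weight with this property. The main tool is an extension theorem: a semialgebraic function on a real algebraic group with bounded invariant derivatives is analytic on some equivariant compactification. We deduce regularity and Fredholm conditions for general elliptic boundary value problems in the associated weighted Sobolev spaces. We also find the exact range of weights for which the Dirichlet problem for the Laplacian is well posed. This range is determined by tangent cones at moving points, and it is empty exactly when the domain has a spine of codimension two.
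\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We ask which singular domains can be turned into Lie manifolds, and what this says about boundary value problems on them. The question comes from the Poisson problem
\[
 \Delta u=f \ \text{ in }\Omega,\qquad u=0\ \text{ on }\pa\Omega .
\]
When $\pa\Omega$ has singular points, $u$ is in general less regular than $f$ would suggest. Kondratiev \cite{Ko} showed for conical points that the shift by two derivatives is recovered in the spaces
\[
 \maK^m_a(\Omega):=\{u,\ r^{|\alpha|-a}\pa^\alpha u\in L^2(\Omega),\ |\alpha|\le m\},
\]
where $r$ is the distance to the singular points. He also found the values of $a$ for which the problem is well posed. For edges, polyhedra and model cusps, see \cite{Da,MR,NP}.

Ammann, Ionescu and Nistor \cite{AIN} gave a geometric explanation for polyhedra in $\RR^3$. With the metric $r^{-2}g_E$, a polyhedron becomes a regular open subset of a Lie manifold \cite{ALN1}, and the $\maK^m_a$ become its weighted Sobolev spaces. Trace theorems, elliptic regularity and the pseudodifferential calculus of \cite{ALN2} then apply. This was extended to curvilinear polyhedra of any dimension in \cite{BMNZ}. Certain cusps and oscillating cones are treated through bounded geometry in \cite{Am,AGN}; see \cite{Ni} for a survey. In these works the singularities have a prescribed local form, and the desingularization is built from that form.

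Here we assume only that the data are semialgebraic, that is, described by finitely many polynomial equations and inequalities. The singular set may have any structure, and different parts of the boundary may touch to any order. Our main result says that the evident necessary conditions for a Lie structure are then sufficient. The terms used in it are defined in Section~\ref{sec.LM}.

\begin{theorem}\label{thm.main}
Let $\Omega\subset U\subset\RR^n$ be open semialgebraic sets and let $g$ be a semialgebraic metric on $U$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $g$ is slowly varying and $U\cap\pa\Omega$ is uniformly smooth for $g$.
\item There is an affine Lie structure $(M,\VV)$ on $U$, whose compatible metrics are Lipschitz equivalent to $g$, and a regular open subset $\widehat\Omega\subset M$ with $\widehat\Omega\cap U=\Omega$.
\end{enumerate}
\end{theorem}

The metric may be anisotropic and the sets may be unbounded. For $\Omega=U$ the theorem compares two standard ways of describing uniformity at infinity, H\"ormander's slowly varying metrics \cite{Ho} and Lie structures. Some tameness assumption is needed: $\dist(\cdot,\ZZ^2)^{-2}g_E$ is slowly varying on $\RR^2\smallsetminus\ZZ^2$, which is not the interior of a compact manifold with corners.

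Call a semialgebraic Lipschitz function $r:\RR^n\to[0,\infty)$ a \emph{desingularizing weight} for $\Omega$ if $r>0$ on $\Omega$ and condition (i) holds for $U=\{r>0\}$ and $g=r^{-2}g_E$. A larger weight gives a stronger regularity statement.

\begin{theorem}\label{thm.weight}
Every bounded open semialgebraic set $\Omega\subset\RR^n$ has a desingularizing weight $r_\Omega$ that vanishes exactly at the singular points of $\pa\Omega$. Any other desingularizing weight is at most $Cr_\Omega$ on $\overline\Omega$. For a suitable smooth $r$ comparable to $r_\Omega$, the fields $r\pa_1,\dots,r\pa_n$ generate the structure of a Lie manifold with boundary on a compactification of $\Omega$.
\end{theorem}

From now on the spaces $\maK^m_a(\Omega)$ are defined with this weight. For a polyhedron it is comparable to the distance to the singular points, and on the boundary of a cusp it is comparable to the width. In Section~\ref{sec.RF} we show that no elliptic boundary value problem loses regularity in these spaces. We also characterize the Fredholm property by limit problems on semialgebraic cylinders and cones.

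For the Laplacian we obtain an explicit answer. A nonempty open cone $K\subset\RR^k\smallsetminus\{0\}$, $1\le k\le n$, is a \emph{singular tangent cone} of $\Omega$ if there are $x_j\in\RR^n$ and $t_j\to0^+$ such that, after a rotation,
\begin{itemize}
\item the complements of $t_j^{-1}(\Omega-x_j)$ converge, locally in the Hausdorff sense, to the complement of $K\times\RR^{n-k}$, and
\item $t_j^{-1}r_\Omega(x_j+t_jz)\to0$ for all $z\in\{0\}\times\RR^{n-k}$.
\end{itemize}
The second condition is automatic unless $K\times\RR^{n-k}$ is a half-space. Let $\lambda_K$ be the first Dirichlet eigenvalue of $K\cap S^{k-1}$, with $\lambda_K=0$ if $k=1$. Put
\[
 \eta_K:=\sqrt{\lambda_K+(k-2)^2/4},\qquad \eta(\Omega):=\inf_K\eta_K\in[0,\infty].
\]
We say that $\Omega$ has a \emph{spine} if $\RR^2\smallsetminus\{0\}$ is one of its singular tangent cones.

\begin{theorem}\label{thm.Dir}
Let $\Omega\subset\RR^n$ be bounded, open and semialgebraic, and let $m\ge0$ be an integer. Then
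\[
 \Delta:\{u\in\maK^{m+1}_{a+1}(\Omega),\ u=0\text{ on }\pa\Omega\}\to\maK^{m-1}_{a-1}(\Omega)
\]
is an isomorphism if, and only if, $|a|<\eta(\Omega)$. Moreover, $\eta(\Omega)>0$ if, and only if, $\Omega$ has no spine. If $n\ge3$ and $\Omega$ has a spine, this map is not Fredholm for any $a$.
\end{theorem}

For polygons and polyhedra this gives the classical ranges. In general the points $x_j$ must be allowed to move. The tangent cone at the tip of an inward cusp in $\RR^3$ has $\eta_K=1/2$, yet that domain has a spine.

We now describe the proofs and the contents of the paper. Resolving $\pa\Omega$ by blow-ups in $\RR^n$ does not by itself give a Lie structure, because the fields $r\pa_i$ need not lift smoothly. We work instead on a group of affine frames, where the fields are left invariant and so lift to every equivariant resolution. Section~\ref{sec.LM} contains the definitions. In Section~\ref{sec.AG} we prove that one equivariant compactification accommodates any finite family of semialgebraic functions with bounded derivatives. This is an equivariant relative of the rectilinearization theorems of \cite{BM,Pa}. Compactifications of semisimple groups as manifolds with corners were constructed in \cite{ADMV}. In Section~\ref{sec.CL} we obtain $M$ as a slice of the compactified group, and Section~\ref{sec.SD} proves Theorem~\ref{thm.weight}. Section~\ref{sec.RF} applies standard localization and limit operator arguments, as in \cite{AIN,GN,RRS,CNQ}. Theorem~\ref{thm.Dir} is proved in Section~\ref{sec.DP}. There we combine Agmon's exponential weights \cite{Ag} and the functional of Donsker and Varadhan \cite{DV} with a decomposition of $M$ into orbits. The special role of codimension two for Hardy inequalities is known from \cite{KZ}.

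We do not treat general subanalytic or piecewise smooth domains, and we do not obtain singular expansions of solutions. The exact range of weights is computed only for the Laplacian.

\section{Lie manifolds and slowly varying metrics}\label{sec.LM}

\subsection{Lie manifolds}
A \emph{Lie structure} on a manifold $M_0$ consists of a compact manifold with corners $M$ with interior $M_0$ and a Lie algebra $\VV$ of smooth vector fields on $M$. These fields are tangent to all faces, form a locally free $\CI(M)$-module, and span the tangent space at interior points. A metric on $M_0$ is \emph{compatible} if it extends to the vector bundle whose sections are $\VV$. Compatible metrics are complete and are Lipschitz equivalent to one another \cite{ALN1}.

A \emph{regular open subset} is a set $\widehat\Omega=\{f>0\}$, where $f$ is continuous on $M$, smooth near $N:=\{f=0\}$, and at each point of $N$ some $X\in\VV$ has $Xf\ne0$. By the tubular neighborhood theorem of \cite[Section 2]{AIN}, this is the notion used in that paper, except that we do not require connectedness. The closure of $\widehat\Omega$ is a \emph{Lie manifold with boundary}, and $N$ is its true boundary.

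\begin{definition}
A Lie structure on an open set $U\subset\RR^n$ is \emph{affine} if $D_XY\in\VV$ for all $X,Y\in\VV$, where $D$ is Euclidean differentiation.
\end{definition}

This condition ensures that constant coefficient operators, suitably normalized, have smooth coefficients on $M$.

\subsection{Slowly varying metrics}
A metric on $U$ is a family $g_x$, $x\in U$, of positive definite quadratic forms. We do not assume continuity. Let $A(x)$ be the upper triangular matrix with positive diagonal such that $g_x(A(x)z)=|z|^2$.

\begin{definition}
The metric $g$ is \emph{slowly varying} if there are $c,C>0$ such that $x\in U$ and $g_x(v)\le c^2$ imply $x+v\in U$ and $C^{-1}g_x\le g_{x+v}\le Cg_x$.

The set $U\cap\pa\Omega$ is \emph{uniformly smooth} for $g$ if there are $c,C_k>0$ with the following property. For each $p\in U\cap\pa\Omega$, a rotation of $A(p)^{-1}(\Omega-p)$ coincides in $(-c,c)^n$ with $\{z_n>\phi_p(z_1,\dots,z_{n-1})\}$, where $\phi_p(0)=0$, $\nabla\phi_p(0)=0$ and $\|\phi_p\|_{C^k}\le C_k$ for all $k$.
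\end{definition}

Both conditions depend only on the Lipschitz class of $g$.

\begin{examples}
If $r\ge0$ is Lipschitz on $\RR^n$, then $r^{-2}g_E$ is slowly varying on $\{r>0\}$. The anisotropic metric $|x'|^{-2}|dx'|^2+|dx''|^2$ is slowly varying off the edge $x'=0$. The metrics on phase space that define the symbol classes $S_{\rho,\delta}$ are slowly varying, and they are semialgebraic for rational $\rho,\delta\in[0,1]$.
\end{examples}

\begin{proof}[Proof of {\rm(ii)} $\Rightarrow$ {\rm(i)} in Theorem \ref{thm.main}]
We may assume that $g$ is compatible. Since the structure is affine, $Dg$ is a smooth tensor on the compact manifold $M$, and so it is bounded. For constant vectors $v,w$ this gives $\big|\pa_v\log|w|_g\big|\le C|v|_g$. Taking $w=v$, we see that $s\mapsto 1/|v|_{g_{x+sv}}$ is $C$-Lipschitz. If $g_x(v)$ is small, the segment from $x$ to $x+v$ therefore has bounded length. It stays in $U$ by completeness, and $\log|w|_g$ changes along it by a bounded amount. Thus $g$ is slowly varying.

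In the same way all the tensors $D^kf$ are bounded near $N$, while $|df|_g$ is bounded below on $N$. In the charts $z\mapsto p+A(p)z$ these are bounds on ordinary derivatives. The implicit function theorem gives uniform smoothness.
\end{proof}

\section{Compactifications of algebraic groups}\label{sec.AG}

We use the basic facts on semialgebraic sets from \cite{BCR}. Among them are curve selection, the \L ojasiewicz inequality, Hardt's triviality theorem, and the analyticity of smooth semialgebraic functions.

Let $\GG$ be a connected linear algebraic group over $\RR$, and let $G$ be the identity component of $\GG(\RR)$. An \emph{equivariant compactification} of $G$ is a compact analytic manifold with corners $Y$, with semialgebraic charts and interior $G$, to which right multiplication extends as an analytic action. Left invariant vector fields then extend to $Y$ and are tangent to its faces. The orbits in $Y$ are semialgebraic and homogeneous, hence locally closed.

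\begin{theorem}\label{thm.ext}
For any finite set of semialgebraic functions on $G$ there is an equivariant compactification $Y$ with the following properties. Let $f$ be one of the functions, $O\subset Y$ an open set, and $B\subset G$ a closed coordinate ball centered at the identity. Consider the functions $g\mapsto f(pg)$ on $B$, for $p\in O\cap G$.
\begin{enumerate}[\rm(a)]
\item If they are uniformly bounded and equicontinuous, then $f$ extends continuously to $O$.
\item If they form a bounded subset of $\CI(B)$, then $f$ extends analytically to $O$.
\end{enumerate}
\end{theorem}

We first show that generic translates of $f$ are analytic. We then remove the word ``generic.''

\begin{lemma}\label{lem.gen}
There is an equivariant compactification $Y$ such that, for each of the given functions $f$ and each $y_0\in Y$, the following holds for all $g_0$ in a dense open subset of $G$. If $F(y,g):=f(yg)$ is bounded and continuous at the interior points of a neighborhood of $(y_0,g_0)$, then $F$ extends analytically to a neighborhood of $(y_0,g_0)$ in $Y\times G$.
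\end{lemma}

\begin{proof}
Over a dense open subset of $G$, the function $f$ satisfies an equation $P(p,f(p))=0$. Here $P(p,\tau)=\sum_{i\le d}a_i(p)\tau^i$ has coefficients regular on $\GG$ and has nonzero discriminant. Let $\Delta_f$ be the product of $a_d$ and the discriminant. The right translates of $\Delta_f$ span a finite dimensional space, with basis $\Delta_1,\dots,\Delta_s$, say. Thus
\begin{equation}\label{eq.transl}
 \Delta_f(pg)=\sum_i\Delta_i(p)e_i(g),
\end{equation}
with linearly independent regular functions $e_i$. The $\Delta_i$ have no common zero on $\GG$.

Embed $\GG$ as a closed subgroup of a special linear group, and let $X_0$ be its projective closure in the space of matrices. Right multiplication extends to $X_0$. After homogenization to a common degree, the $\Delta_i$ generate an invariant ideal sheaf on $X_0$ that is trivial on $\GG$. Let $\mathcal I$ be the product of these ideals, over all the given $f$, and of the ideal of the hyperplane at infinity.

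We apply functorial resolution and principalization \cite[Theorems 3.35, 3.36 and Proposition 3.9.1]{Kol}. They give a smooth projective variety $X$ over $\RR$ and a morphism $X\to X_0$ that is an isomorphism over $\GG$. The action of $\GG$ lifts to $X$, and $\mathcal I$ becomes the ideal of a simple normal crossing divisor with support $X\smallsetminus\GG$. Each factor of $\mathcal I$ is then invertible.

Near a real point $\xi$ of $X$ choose coordinates in which this divisor is $\xi_1\cdots\xi_k=0$. Let $Y$ be the space of pairs formed by a real point and a local orthant at that point contained in $G$. Let $q$ be a common multiple of the numbers $d!$. We give $Y$ the charts
\[
 y_i=|\xi_i|^{1/q}\quad(i\le k),\qquad y_i=\xi_i\quad(i>k).
\]
A change of coordinates, or the action of $G$, multiplies each $|\xi_i|$, $i\le k$, by a positive analytic function. Hence $Y$ is an equivariant compactification.

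Let $y_0$ lie over $\xi$. By invertibility, $\Delta_i=\mu u_i$, where $\mu$ is a Laurent monomial in $\xi_1,\dots,\xi_k$ and the $u_i$ are regular and not all zero at $\xi$. The function $\sum_iu_i(\xi)e_i$ does not vanish identically on $G$. Let $g_0$ be a point where it is nonzero. By \eqref{eq.transl}, $\Delta_f(yg)$ is a Laurent monomial times a unit near $(\xi,g_0)$. Its two factors have poles only along the divisor, so each of them has the same form.

Multiply $\tau$ by $a_d(yg)$ and by a suitable monomial. This turns $P(yg,\tau)$ into a monic polynomial with analytic coefficients whose discriminant is a monomial times a unit. By the Abhyankar--Jung theorem \cite{PR}, its roots are convergent power series in the $y_i$ and in coordinates centered at $g_0$. The roots are distinct on the interior of a small chart, which is connected. So the continuous function $F$ corresponds to one of them. Thus $F$ is a convergent power series times a Laurent monomial in $y_1,\dots,y_k$. Since $F$ is bounded, it has no poles.
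\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ext}]
Take $Y$ from Lemma~\ref{lem.gen} and let $y_0\in O$.

(a) Given $\epsilon>0$, choose a generic $g_0$ so close to the identity that $|f(p)-f(pg_0)|\le\epsilon$ on $O\cap G$. Since $f(pg_0)$ has a limit as $p\to y_0$, the oscillation of $f$ at $y_0$ is at most $2\epsilon$. Hence $f$ has a limit at every point of $O$.

(b) By the lemma there are a closed coordinate box $O'\subset O$, which is a neighborhood of $y_0$, and a closed ball $B'\subset B$ such that $F$ is analytic on $O'\times B'$. Fix a multi-index $\beta$ and put $h:=\pa_y^\beta F$. This is a semialgebraic function on $(O'\cap G)\times B$, and it is bounded on $(O'\cap G)\times B'$. We claim that it is bounded everywhere.

The left invariant fields form a basis in the interior. By the \L ojasiewicz inequality, each $\pa_{y_i}$ is a combination of them whose coefficients, with each of their derivatives, are bounded by powers of $(y_1\cdots y_k)^{-1}$. A left invariant field acting on $F$ in $y$ has the same effect as a right invariant field acting in $g$. The hypothesis therefore gives
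\begin{equation}\label{eq.poly}
 \|h(y,\cdot)\|_{C^l(B)}\le C_l\,(y_1\cdots y_k)^{-b}\quad\text{for all } l,
\end{equation}
with $b$ \emph{independent of} $l$.

Suppose that $h$ is unbounded. By curve selection there is a semialgebraic arc $y(s)$, $s\to0^+$, along which $\sup_B|h|\to\infty$. The norms $n_l(s):=\|h(y(s),\cdot)\|_{C^l(B)}$ are semialgebraic in $s$, so $n_l(s)$ is comparable to $s^{-a_l}$ for some $a_l$. By \eqref{eq.poly} the $a_l$ are bounded above. Letting $l'\to\infty$ in the interpolation inequality $n_l\le Cn_0^{1-l/l'}n_{l'}^{l/l'}$, we obtain $a_l\le a_0$.

So the functions $h(y(s),\cdot)/n_0(s)$ are bounded in $\CI(B)$. Being semialgebraic in $s$, they converge pointwise, and hence in $\CI(B)$. The limit is smooth and semialgebraic, so it is analytic. It vanishes on $B'$ and has supremum norm one, which is impossible. This proves the claim.

All derivatives of $f$ are therefore bounded on $O'\cap G$, and $f$ extends smoothly to $O'$. Its Taylor series at $y_0$ satisfies a nontrivial polynomial equation. It is thus the series of an analytic semialgebraic germ $f_0$ \cite[Section 8.1]{BCR}. The supremum of $|f-f_0|$ over the points of $O'$ within distance $s$ of $y_0$ is semialgebraic in $s$ and is $O(s^l)$ for all $l$. It therefore vanishes for small $s$.
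\end{proof}

\section{Construction of the Lie structure}\label{sec.CL}

In this section we prove (i) $\Rightarrow$ (ii) in Theorem~\ref{thm.main}. Let $T$ be the group of upper triangular matrices with positive diagonal. If $g$ is conformal to $g_E$, we take for $T$ the positive scalar matrices instead. In both cases $T$ has no nontrivial compact subgroups. Let
\[
 G=\RR^n\rtimes T,\qquad (x,A)(z,B)=(x+Az,AB).
\]
We regard $(x,A)$ as a frame at $x$. Let $X_i$ be the left invariant field that moves $x$ in the direction $Ae_i$. Put $\Gamma:=\{(x,A(x)),\ x\in U\}$.

\subsection{Two functions on the group}
Since $g$ is slowly varying, there are a neighborhood $B_0$ of the identity in $G$ and a compact set $T_0\subset T$ with $\Gamma B_0\subset\Gamma T_0$. Choose a continuous semialgebraic $\omega:G\to[0,1]$, compactly supported in $B_0$ and equal to $1$ at the identity. Put
\[
 \varphi(p):=\sup_{q\in\Gamma}\omega(q^{-1}p).
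\]
Then $\varphi=1$ on $\Gamma$, and $\varphi=0$ outside $\Gamma T_0$.

Let $d(x,A)$ be the signed distance from $0$ to $A^{-1}(\pa\Omega-x)$, positive when $x\in\Omega$, and truncated to $[-1,1]$.

Both functions are semialgebraic, bounded, and uniformly continuous under right translations. Let $Y$ be given by Theorem~\ref{thm.ext} for $\varphi$ and $d$, together with any finite number of other semialgebraic functions. Then $\varphi$ and $d$ extend continuously to $Y$.

\subsection{The slice}
Let $\overline\Gamma$ be the closure of $\Gamma$ in $Y$, and let $W:=\overline\Gamma T$. We have
\[
 \overline\Gamma\subset\{\varphi>0\}\subset\overline\Gamma T_0 .
\]
Hence $W=\{\varphi>0\}T$ is open, and $W\cap G=U\times T$.

Suppose that $y$ and $yh$ both lie in $\{\varphi>0\}$, with $h\in T$. Approximating $y$ by points of $G$ shows that $h\in T_0^{-1}T_0$. So $T$ acts properly on $W$.

Choose $\chi\in\CIc(W)$ with $\chi\ge0$ and $\chi>0$ on $\overline\Gamma$. Using left Haar measure, define $\sigma:W\to T$ by
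\[
 \sigma(y)^{-1}\big(\sigma(y)^{-1}\big)^{t}=\int_T\chi(yh)\,hh^t\,dh .
\]
The integral is positive definite, so $\sigma$ is well defined and smooth. It satisfies $\sigma(yh)=\sigma(y)h$. Put
\[
 M:=\{\sigma=I\},\qquad \pi:W\to M,\quad \pi(y):=y\,\sigma(y)^{-1}.
\]
The orbits of $T$ lie in the open faces of $Y$, so $\sigma$ is a submersion on each of these faces. Hence $M$ is a manifold with corners, and $W\simeq M\times T$. Also, $M=\pi(\overline\Gamma)$ is compact.

The interior of $M$ is a graph $\{(x,\tilde A(x)),\ x\in U\}$, which we identify with $U$. The matrices $A(x)^{-1}\tilde A(x)$ lie in the compact set $\sigma(\overline\Gamma)^{-1}$.

\subsection{The vector fields}
Let $E_i:=d\pi(X_i)$ along $M$. These fields are smooth and tangent to the faces of $M$. On $U$ they are given by $E_i=\tilde A(x)e_i$. Let $\VV$ be the free $\CI(M)$-module that they generate.

On $W\cap G$ we have $\sigma(x,A)=\tilde A(x)^{-1}A$. Therefore $\tilde A^{-1}(E_i\tilde A)=-X_i\sigma$ on $U$, and the right-hand side is smooth on $M$. Since
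\begin{equation}\label{eq.conn}
 D_{E_i}E_j=\sum_k\big(\tilde A^{-1}E_i\tilde A\big)_{kj}\,E_k ,
\end{equation}
the module $\VV$ is closed under $D$, and hence under brackets. Thus $(M,\VV)$ is an affine Lie structure. The metric in which the $E_i$ are orthonormal is Lipschitz equivalent to $g$.

\subsection{The boundary}
Let $f:=d|_M$, $N:=\{f=0\}$ and $\widehat\Omega:=\{f>0\}$. Then $\widehat\Omega\cap U=\Omega$.

Let $O\subset W$ be a neighborhood of $N$ on which $\sigma$ is close to $I$ and $|d|<\epsilon$. For $p=(x,A)\in O\cap G$, the frame $A$ is comparable to $A(x)$, and $x$ is within $g$-distance $C\epsilon$ of a point of $U\cap\pa\Omega$. Take $\epsilon$ small. By uniform smoothness, the boundary of $A^{-1}(\Omega-x)$ is then, in a fixed ball around $0$, a graph with uniformly bounded derivatives. By the implicit function theorem, the functions $g\mapsto d(pg)$ are bounded in $\CI(B)$ for a small ball $B$. Theorem~\ref{thm.ext}(b) shows that \emph{$d$ is analytic on $O$}.

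On $O\cap G$ we have $\sum_i(X_id)^2=1$, because $d$ is a signed distance. We also have $|Zd|\le C|d|$ for each $Z$ in the Lie algebra of $T$. Both relations extend to $O$ by continuity. The difference $E_i-X_i$ is tangent to the orbits of $T$, so $\sum_i(E_if)^2=1$ on $N$. Thus $\widehat\Omega$ is a regular open subset, and Theorem~\ref{thm.main} is proved.\qed

\medskip
In the conformal case $\tilde A=rI$ for a smooth function $r>0$ on $U$, and $E_i=r\pa_i$. By \eqref{eq.conn}, each $\pa_ir$ extends smoothly to $M$.

\section{Semialgebraic domains}\label{sec.SD}

For the rest of the paper $\Omega\subset\RR^n$ is bounded, open and semialgebraic. We write $\delta$ for the signed distance to $\pa\Omega$, positive in $\Omega$. A point of $\pa\Omega$ is \emph{regular} if, near it, $\Omega$ is one side of a smooth hypersurface. Otherwise it is \emph{singular}.

\subsection{The largest weight}
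For $p\in\pa\Omega$, consider the radii $\rho\le1$ such that $\delta|_{B(p,\rho)}$ extends holomorphically to the complex ball of center $p$ and radius $\rho$, with gradient of norm at most $2$. Let $R(p)$ be their supremum, with $R(p)=0$ if there are none. Put
\[
 r_\Omega(x):=\min\Big\{1,\ \inf_{p\in\pa\Omega}\big(R(p)+|x-p|\big)\Big\}.
\]

\begin{proof}[Proof of Theorem \ref{thm.weight}]
We first check that $R$ is semialgebraic. Let $P(x,\delta(x))=0$, with $P$ square free, and let $\Delta_P$ be the product of its leading coefficient and its discriminant. Over the part of a complex ball where $\Delta_P\ne0$, the graph of an extension of $\delta$ is a connected component of $\{P=0\}$. Conversely, suppose that such a component is the graph of a function that has gradient at most $2$ and agrees with $\delta$ at real points. Then it gives an extension, by Riemann's theorem on removable singularities. By Hardt's theorem the components vary in finitely many semialgebraic families. Hence the existence of an extension is a semialgebraic condition on $(p,\rho)$.

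By inclusion of balls, $R$ is $1$-Lipschitz on $\pa\Omega$. So $r_\Omega$ is $1$-Lipschitz and equals $R$ there. If $R(p)>0$, then $|\nabla\delta(p)|=1$ by continuity, and $p$ is regular. The converse holds because smooth semialgebraic hypersurfaces are analytic. Cauchy's estimates for $R(p)^{-1}\delta(p+R(p)z)$ give uniform smoothness. Thus $r_\Omega$ is a desingularizing weight with the stated zero set, and Section~\ref{sec.CL} provides $r$ and the Lie structure.

Now let $r'$ be another desingularizing weight. We may assume $r'\le1$, and we apply Section~\ref{sec.CL} to it. The function $d$ is analytic near the compact set $N$, and the action of $G$ is analytic. So the functions $z\mapsto d(y(z,1))$, $y\in N$, extend holomorphically to a fixed complex ball, with gradient at most $2$. For $y=(p,t)\in N\cap G$ this function is $t^{-1}\delta(p+tz)$, and $t$ is comparable to $r'(p)$. Hence $r'\le CR$ on $\pa\Omega$. Since $r'$ is Lipschitz, $r'(x)\le C(R(p)+|x-p|)$ for every $p\in\pa\Omega$. Therefore $r'\le Cr_\Omega$.
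\end{proof}

We now fix the objects of Section~\ref{sec.CL} for the weight $r_\Omega$. Thus $G=\RR^n\rtimes\RR_+$, with points $(x,t)$, and $\sigma=t/r(x)$. We extend $r$ by zero outside $U$. It is then Lipschitz on $\RR^n$, and $\delta\le Cr$ on $\Omega$.

Let $\Sigma$ be the closure of $\widehat\Omega$ in $M$, and let $\Sigma_\infty:=\Sigma\cap\pa M$. We include the coordinates $x_1,\dots,x_n,t$ among the functions used to construct $Y$. They are bounded near $\Sigma$, so Theorem~\ref{thm.ext}(b) shows that $x$ and $r$ are smooth on $\Sigma$. A sequence in $\Sigma\cap U$ on which $r$ is bounded below has a limit point in $U$. Hence $\Sigma_\infty=\Sigma\cap\{r=0\}$.

\subsection{Limit domains}
The points of $\Sigma_\infty$ parametrize the blow-ups of $\Omega$ at the scale $r$.

\begin{proposition}\label{prop.lim}
Let $y\in\Sigma$, and let $(x_j,t_j)\in\Sigma\cap G$ converge to $y$.
\begin{enumerate}[\rm(a)]
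\item The functions $t_j^{-1}r(x_j+t_jz)$ and $t_j^{-1}\delta(x_j+t_jz)$ converge locally uniformly to Lipschitz functions $r_y$ and $\delta_y$ that depend only on $y$. The set $\Omega_y:=\{\delta_y>0\}$ is semialgebraic and is contained in $U_y:=\{r_y>0\}$. Its complement is nonempty, and $\max(\delta_y,0)$ is the distance to that complement.
\item The map $\iota_y:U_y\to M$, $\iota_y(z):=y(z,r_y(z))$, is smooth in $(y,z)$ and sends $r_y\pa_i$ to $E_i$. Its image is $M\cap yG$, and $\iota_y^{-1}(\widehat\Omega)=\Omega_y$. Its fibers are the orbits of the isotropy group $\Lambda_y$, which acts on $\RR^n$ by similarities. If $(b,s)\in\Lambda_y$, then $r_y(b+sz)=s\,r_y(z)$.
\item The translations in $\Lambda_y$ form a linear subspace $L$. Either $\Lambda_y=L$, or $\Lambda_y$ is generated by $L$ and all dilations about one point. If $y\in\Sigma_\infty$, then $\dim\Lambda_y\ge1$.
\end{enumerate}
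\end{proposition}

\begin{proof}
The rescaled functions are uniformly Lipschitz and bounded at $0$. If $y(z,1)\in W$, the first of them tends to $1/\sigma(y(z,1))$. If it is bounded below at $z$ along a subsequence, then $(x_j,t_j)(z,1)$ stays in a compact subset of $W$, so $y(z,1)\in W$. Hence it tends to $0$ in the remaining case. The second function tends to $s\,d(y(z,s))$, for any sufficiently large $s$. This proves convergence and shows that $\delta_y$ is semialgebraic. The other claims in (a) follow from $\delta\le Cr$, since limits of distance functions are distance functions.

We have $\iota_y(z)=\pi(y(z,1))$. For $y=(x,t)\in G$ this is the map $z\mapsto x+tz$, so the claim about $E_i$ follows by continuity. The rest of (b) follows from the equivariance of $\sigma$ and the definition of $\widehat\Omega$.

The group $\Lambda_y$ is semialgebraic. So $L$ is a linear subspace, and the image of $\Lambda_y$ in $\RR_+$ is either trivial or everything. In the second case $\Lambda_y/L$ is a commutative group of similarities of $\RR^n/L$, and its elements have a common fixed point. Finally, $\dim\pa Y<\dim G$.
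\end{proof}

We call $y$ \emph{conical} if $\Lambda_y$ contains dilations. Write $z=(z',z'')\in\RR^k\times L$, with the origin at a center of dilation in the conical case. Then
\[
 \Omega_y=K\times L,\qquad U_y=U'\times L,
\]
and $r_y$ depends only on $z'$. We have $k\ge1$, since $\Omega_y$ is neither empty nor all of $\RR^n$. If $y$ is conical, then $r_y$ is homogeneous of degree one, so it vanishes on $L$. In that case $K$ is a singular tangent cone of $\Omega$.

\section{Regularity and Fredholm conditions}\label{sec.RF}

Let $H^s(\Sigma)$ and $H^s(N)$ be the Sobolev spaces of the Lie manifolds $\Sigma$ and $N$. Then $\maK^m_a(\Omega)=r^{a-n/2}H^m(\Sigma)$, and we put $\maK^s_a(\pa\Omega):=r^{a-(n-1)/2}H^s(N)$. The density, extension and trace theorems of \cite[Section 4]{AIN} now hold for every bounded semialgebraic domain. In particular, the trace map $\maK^m_a(\Omega)\to\maK^{m-1/2}_{a-1/2}(\pa\Omega)$ is onto for $m\ge1$. For $m=1$ its kernel is the closure of $\CIc(\Omega)$. We define the same spaces on $\Omega_y$ using $r_y$; there, ``boundary'' means $U_y\cap\pa\Omega_y$.

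Let $P$ be a system of order $2m$ with smooth coefficients that is properly elliptic on $\overline\Omega$. Let
\[
 B_j=\sum_{|\alpha|\le m_j}b_{j\alpha}(x,\nu)\pa^\alpha,\qquad m_j<2m,
\]
be boundary operators, where $\nu$ is the unit normal and the $b_{j\alpha}$ are smooth on $\RR^n\times S^{n-1}$. We assume the Shapiro--Lopatinskii condition at every point of the closure of $\{(x,\nu(x)),\ x\text{ regular}\}$. For an integer $l\ge0$ and $a\in\RR$, consider
\[
 \maA=(P,B_j):\ \maK^{l+2m}_a(\Omega)\to\maK^l_{a-2m}(\Omega)\oplus\bigoplus_j\maK^{l+2m-m_j-1/2}_{a-m_j-1/2}(\pa\Omega).
\]

Removing the powers of $r$ turns $\maA$ into an operator $\widehat\maA$ between the unweighted spaces of $\Sigma$ and $N$. It is a polynomial in the $E_i$ with coefficients smooth on $\Sigma$, because $x$, $r$ and $\pa_ir$ are smooth on $\Sigma$ and $\nu$ is smooth on $N$. Let $\widehat\maA_y$ be its pull-back by $\iota_y$.

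For interior $y$, the operator $\widehat\maA_y$ is $\widehat\maA$ in rescaled coordinates. For $y\in\Sigma_\infty$ the lower order terms of $P$ and $B_j$ disappear, since $r=0$ on the orbit of $y$. In that case $\widehat\maA_y$ corresponds to the \emph{limit problem} $\maA_y$. This is the principal part of $(P,B_j)$, with $x$ frozen at $x(y)$, acting on the weighted spaces of $\Omega_y$.

\begin{theorem}\label{thm.reg}
Let $u\in\maK^0_a(\Omega)$ be locally of class $H^{2m}$ up to the regular boundary. If $\maA u$ lies in the target space of $\maA$, then $u\in\maK^{l+2m}_a(\Omega)$ and
\[
 \|u\|_{\maK^{l+2m}_a}\le C\big(\|\maA u\|+\|u\|_{\maK^0_a}\big).
\]
The same holds for each limit problem. For strongly elliptic Dirichlet problems of second order, local $H^1$ regularity suffices.
\end{theorem}

\begin{proof}
On a small fixed ball around $0$, the $\widehat\maA_y$, $y\in\Sigma$, form a continuous family of elliptic problems with compact parameter space. The local regularity estimates of \cite{ADN} therefore hold with uniform constants. We sum them over a covering by balls $B(x,cr(x))$ whose doubles have bounded overlap. The same argument applies on $\Omega_y$.
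\end{proof}

\begin{theorem}\label{thm.Fred}
The operator $\maA$ is Fredholm if, and only if, the limit problems $\maA_y$, $y\in\Sigma_\infty$, are invertible with uniformly bounded inverses.
\end{theorem}

\begin{proof}
Fix $y\in\Sigma_\infty$ and a compact subset of $U_y$. As $y'\to y$, the functions $f\circ\iota_{y'}$ converge to $f\circ\iota_y$ on that set. The convergence is smooth near the zero set, where the gradient does not vanish. So there are diffeomorphisms, tending smoothly to the identity, that carry $\Omega_y$ to $\Omega_{y'}$ near the compact set. Under them $\widehat\maA_{y'}$ converges to $\widehat\maA_y$ in norm on functions supported in that set. We call this \emph{transplantation}.

Suppose that $\widehat\maA$ is Fredholm. Then it and its transpose are bounded below on elements supported in $\{r<\epsilon\}$, for some $\epsilon>0$. Otherwise one of them would have a weakly null Weyl sequence. Transplanting compactly supported elements from $y$ to interior points $y'\to y$ gives lower bounds for $\widehat\maA_y$ and its transpose, independent of $y$. Such elements are dense, so the $\widehat\maA_y$ are uniformly invertible.

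For the converse, choose $\theta\in\CIc((-1,1))$ with $\sum_{i\in\ZZ}\theta(s-i)^2=1$. For $\ell\ge1$ consider the functions
\[
 \chi(x)=\theta\big(\ell^{-1}\log r(x)-i\big)\prod_{h=1}^n\theta\big(\ell^{-1}e^{-\ell(i+1)}x_h-\kappa_h\big),\qquad i\in\ZZ,\ \kappa\in\ZZ^n .
\]
Their squares sum to one on $U$, and their supports overlap at most $2^{n+1}$ times. Their derivatives of positive order along the $E_i$ are $O(1/\ell)$. Hence $u\mapsto(\chi u)$ and $(v_\chi)\mapsto\sum\chi v_\chi$ are bounded, uniformly in $\ell$, between each of our Sobolev spaces and its square summable direct sum. For fractional orders this follows by interpolation. The corresponding maps formed with $[\widehat\maA,\chi]$ have norm $O(1/\ell)$.

If $y'\in\Sigma\cap\operatorname{supp}\chi$, then $\operatorname{supp}\chi$ lies in the image under $\iota_{y'}$ of $\{|z|\le C_\ell,\ r_{y'}(z)\ge C_\ell^{-1}\}$. For all but finitely many of the $\chi$ that meet $\Sigma$, the point $y'$ is as close as we wish to a point $y$ of the compact set $\Sigma_\infty$. For these $\chi$, let $R_\chi$ be the transplant of $\widehat\maA_y^{-1}$. For the others, let $R_\chi$ be a local elliptic parametrix.

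Put $R:=\sum\chi R_\chi\chi$. Each of $\widehat\maA R-I$ and $R\widehat\maA-I$ is a sum of three terms. The first consists of commutators and has norm $O(1/\ell)$. The second consists of transplantation errors, which are arbitrarily small once $\ell$ is fixed. The third comes from the finitely many remaining $\chi$ and is compact. So $\widehat\maA$ is invertible modulo compact operators.
\end{proof}

\section{The Dirichlet problem}\label{sec.DP}

Let $\mathring\maK^1_a$ be the closure of $\CIc(\Omega)$ in $\maK^1_a(\Omega)$, and let $\maK^{-1}_{-a}$ be its dual. The main step in the proof of Theorem~\ref{thm.Dir} is a Hardy inequality with an optimized weight.

\subsection{A Hardy inequality}

\begin{proposition}\label{prop.Hardy}
Suppose that $|a|<\eta_K$ for every singular tangent cone $K$ of $\Omega$. Then there are $\phi\in\CI(M)$ and $\epsilon>0$ such that, with $\rho:=re^\phi$,
\[
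 \int_\Omega|\nabla u|^2-a^2\int_\Omega|\nabla\log\rho|^2|u|^2\ \ge\ \epsilon\int_\Omega r^{-2}|u|^2,\qquad u\in\CIc(\Omega).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: duality.} Write $E\phi=(E_1\phi,\dots,E_n\phi)$, so that $r\nabla\log\rho=\nabla r+E\phi$. For $F\in\CI(M;\RR^n)$ put
\[
 \mathcal DF:=\sum_i(E_iF_i-F_i\pa_ir)=r^2\operatorname{div}(F/r).
\]
Expanding $\int|\nabla u+uF/r|^2\ge0$ gives $\int|\nabla u|^2\ge\int(\mathcal DF-|F|^2)\,r^{-2}|u|^2$. It therefore suffices to find $F$ and $\phi$ such that
\[
 \Psi:=\mathcal DF-|F|^2-a^2|\nabla r+E\phi|^2>0\quad\text{on }\Sigma .
\]
Suppose that there are none. Since $\Psi$ is concave in $(F,\phi)$, the Hahn--Banach theorem gives a probability measure $\mu$ on $\Sigma$ with $\int\Psi\,d\mu\le0$ for all $F$ and $\phi$.

In particular, $F\mapsto\int\mathcal DF\,d\mu$ is bounded in the norm of $L^2(\mu)$. We represent it by $\xi\in L^2(\mu;\RR^n)$. Let $\zeta$ be the component of $\nabla r$ in $L^2(\mu;\RR^n)$ orthogonal to all the $E\phi$. Thus
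\begin{equation}\label{eq.ids}
 \int\mathcal DF\,d\mu=-2\int\xi\cdot F\,d\mu,\qquad\int\zeta\cdot E\phi\,d\mu=0
\end{equation}
for all $F$ and $\phi$. Optimizing over $F$ and $\phi$, we obtain
\begin{equation}\label{eq.bad}
 \int|\xi|^2d\mu\le a^2\int|\zeta|^2d\mu=a^2\int\big(2\zeta\cdot\nabla r-|\zeta|^2\big)d\mu .
\end{equation}

\emph{Step 2: reduction to one orbit.} Let $Z\subset Y$ be closed and $G$-invariant, and let $\dist$ refer to a smooth metric on $Y$. Elements in a compact subset of $G$ change $\log\dist(\cdot,Z)$ by a bounded amount. So the function $\min\{1,\ell^{-1}\max(0,-\log\dist(\cdot,Z))\}$ changes by $O(1/\ell)$ under these elements. As $\ell\to\infty$ it tends pointwise to the indicator function $1_Z$. Approximate it uniformly, within $1/\ell$, by a smooth function, and convolve with a fixed bump function on $G$. We obtain bounded smooth functions $h_\ell\to1_Z$ with $|Eh_\ell|\le C/\ell$ on $M$.

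Testing \eqref{eq.ids} with $h_\ell F$ and $h_\ell\phi$ shows that \eqref{eq.ids} also holds for $1_Z\mu$. The sets $Z$ are closed under intersection. Hence \eqref{eq.ids} holds for the restriction of $\mu$ to any set in the $\sigma$-algebra that they generate.

Since orbits are locally closed, countably many of these sets separate the orbits: take the complements of the sets $O_iG$, where the $O_i$ form a countable base of $Y$. We can therefore disintegrate $\mu$ into probability measures, each carried by a single orbit. Almost all of them satisfy \eqref{eq.ids}, with the same $\xi$ and $\zeta$. We shall show that any such measure $\mu'$ satisfies
\begin{equation}\label{eq.good}
 \int|\xi|^2d\mu'>a^2\int\big(2\zeta\cdot\nabla r-|\zeta|^2\big)d\mu' .
\end{equation}
After integration over the orbits, this contradicts \eqref{eq.bad}.

\emph{Step 3: the identities on an orbit.} Let $\mu'$ be carried by $M\cap yG$, with $y\in\Sigma$. We use the notation that follows Proposition~\ref{prop.lim}, and we write $r$ for $r_y$. The embedded submanifold $M\cap yG$ is identified with $Q:=U'$ if $y$ is not conical, and with $Q:=U'\cap S^{k-1}$ if it is. In the second case, functions on $Q$ are extended to be homogeneous of degree zero. All of $\CIc(Q)$ can be used in \eqref{eq.ids}, since such functions extend smoothly to $M$.

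Let $\varpi:=r^2\mu'$. In the conical case we extend $\varpi$ to $U'$ as a density homogeneous of degree $2-k$. Recall that $\int_{S^{k-1}}\pa_ih=0$ when $h$ is homogeneous of degree $1-k$. In both cases the first identity in \eqref{eq.ids} then says that
\[
 \nabla\varpi=2r^{-1}\xi\,\varpi\quad\text{on }U' .
\]
So $\nabla\varpi$ is a measure, and $\varpi$ is absolutely continuous. It follows that $\varpi=w^2$, with $w\in H^1_{loc}(U')$ and $\nabla w=r^{-1}\xi w$. Hence
\begin{equation}\label{eq.w}
 \int|\xi|^2d\mu'=\int_Q|\nabla w|^2,\qquad\int_Qr^{-2}w^2=1,\qquad w=0\ \text{ outside }\overline K .
\end{equation}

The quotient of the metric $r^{-2}g_E$ on $Q$ is complete. So there are compactly supported cut-off functions tending to $1$ whose $E$-derivatives tend to $0$ uniformly. The second identity in \eqref{eq.ids} therefore extends to bounded smooth $\phi$ on $Q$ with $E\phi$ bounded. By truncation it extends to all smooth $\phi$ with $E\phi$ bounded.

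\emph{Step 4: conical orbits.} Take $\phi=\log(r/|z'|)$. Then $\int\zeta\cdot\nabla r\,d\mu'=\int\zeta\cdot rz'|z'|^{-2}\,d\mu'$, and so
\[
 \int\big(2\zeta\cdot\nabla r-|\zeta|^2\big)d\mu'\le\int r^2|z'|^{-2}d\mu'=\int_Qw^2 .
\]
The boundary of $K$ is smooth in $U'$, and $w/r\in L^2(Q)$. Cutting off where $r$ is small shows that $w\in H^1_0(K\cap S^{k-1})$. Since $w$ is homogeneous of degree $1-k/2$,
\[
 \int_Q|\nabla w|^2=\int_Q|\nabla_{S}w|^2+\frac{(k-2)^2}4\int_Qw^2\ge\eta_K^2\int_Qw^2>a^2\int_Qw^2 .
\]
This proves \eqref{eq.good}.

\emph{Step 5: the other orbits.} Now $\log r$ is a function on $Q$. Taking $\phi=\log r$ gives $\int\zeta\cdot\nabla r\,d\mu'=0$. So the right-hand side of \eqref{eq.good} is at most zero, and it remains to exclude $\nabla w=0$.

In that case $w$ is a positive constant on some component $U''$ of $U'$. By \eqref{eq.w} we have $\int_{U''}r^{-2}<\infty$ and $U''\subset\overline K$. The boundary of $K$ is one-sided in $U'$, so $U''\subset K$.

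Consider a line that meets $U''$ and is not contained in it. Since $r$ is Lipschitz and vanishes on $\pa U''$, the integral of $r^{-2}$ over the part of this line in $U''$ is infinite. If $k=1$, it follows that $U''=\RR$, and so $\Omega_y=\RR^n$. This contradicts Proposition~\ref{prop.lim}(a). If $k\ge2$, then almost every line in a coordinate direction that meets $U''$ is contained in it. So $U''$ has full measure in $\RR^k$. But $r\le C(1+|z'|)$, and hence $\int_{U''}r^{-2}=\infty$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm.Dir}}
We first note that the statement does not depend on $m$. By Theorem~\ref{thm.reg}, the kernel is the same for all $m$, and the range for a given $m$ is the part of the range for $m=0$ that lies in $\maK^{m-1}_{a-1}$. For large $\lambda$, the Lax--Milgram lemma shows that $-\Delta+\lambda r^{-2}:\mathring\maK^1_{a+1}\to\maK^{-1}_{a-1}$ is invertible. Solving this equation repeatedly writes any $f\in\maK^{-1}_{a-1}$ as an element of the range of $\Delta$ plus an element of $\maK^{m-1}_{a-1}$. So the cokernels agree as well.

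\emph{Sufficiency.} Suppose that $|a|<\eta_K$ for all $K$, and take $\rho$ from Proposition~\ref{prop.Hardy}. We have
\[
 \operatorname{Re}\int\nabla(\rho^au)\cdot\nabla(\rho^{-a}\bar u)=\int|\nabla u|^2-a^2\int|\nabla\log\rho|^2|u|^2 .
\]
Since $r\nabla\log\rho$ is bounded, the proposition shows that this form is coercive on $\mathring\maK^1_1$. Hence $\Delta:\mathring\maK^1_{a+1}\to\maK^{-1}_{a-1}$ is invertible.

\emph{Necessity.} Let $I$ be the set of those $a$ for which this map is invertible, and suppose that $I\ne\emptyset$. The set $I$ is open, because $r^{-a}\Delta r^a$ depends continuously on $a$. It is symmetric, by transposition. The inverses for $a$ and $-a$ agree on the smaller of the two spaces, since $r$ is bounded. The three lines theorem, applied to $r^{-s}\Delta^{-1}r^s$, then shows that $I$ is an interval. In particular $0\in I$, which gives
\begin{equation}\label{eq.Hardy}
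 \int r^{-2}|u|^2\le C\int|\nabla u|^2,\qquad u\in\CIc(\Omega).
\end{equation}

Let $K$ be a singular tangent cone, obtained from $(x_j,t_j)$. We claim that $-\eta_K\notin I$. This will give $I\subset(-\eta(\Omega),\eta(\Omega))$.

Fix $z_0\in K\times\RR^{n-k}$. The ratios $r(x_j+t_jz_0)/t_j$ are bounded above and below, and a subsequence of $x_j+t_jz_0$ converges in $M$ to some $y\in\Sigma_\infty$. After a similarity, $\Omega_y=K\times\RR^{n-k}$ and $c\,\delta_y\le r_y\le C|z'|$. By rescaling, \eqref{eq.Hardy} also holds on $\Omega_y$.

Write $\eta=\eta_K$, and let $\psi$ be a first Dirichlet eigenfunction of $K\cap S^{k-1}$. The function $h=|z'|^{1-k/2-\eta}\psi(z'/|z'|)$ is harmonic in $\Omega_y$. With fixed nonzero cut-off functions $\theta_1,\theta_2$, put
\[
 u=\theta_1(\ell^{-1}\log|z'|)\,\theta_2(z''/\ell')\,h .
\]
Then $u\in H^1_0(\Omega_y)$ has bounded support, so $u/r_y\in L^2$ by \eqref{eq.Hardy}. Theorem~\ref{thm.reg} gives $u\in\maK^2_{1-\eta}(\Omega_y)$. On a compact subcone of $K$ the weight $r_y$ is comparable to $|z'|$. For $\ell'$ large in terms of $\ell$, we therefore have
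\[
 \int r_y^{2\eta-2}|u|^2\ge c\,\ell\,\ell'^{\,n-k},\qquad
 \int r_y^{2\eta+2}|\Delta u|^2\le C\int|z'|^{2\eta+2}|\Delta u|^2\le C\ell^{-1}\ell'^{\,n-k}.
\]
So the limit problem at $y$ is not bounded below for $a=-\eta$. By Theorem~\ref{thm.Fred}, $-\eta\notin I$.

\emph{Spines.} We have $\eta_K=0$ only for $K=\RR^2\smallsetminus\{0\}$. If there is no spine, the proof of sufficiency applies with $a=0$. Then $0\in I$, and necessity gives $\eta(\Omega)>0$.

Suppose that $n\ge3$ and that there is a spine. Then some $\Omega_y$ is the complement of $\RR^{n-2}$, with $r_y$ comparable to $|z'|$. The functions $u$ above, which are now smooth and compactly supported in $\Omega_y$, show that this limit problem is not invertible for $a=0$. Let $K_0$ be the modified Bessel function, and let $0\ne\beta\in\CIc(\RR^{n-2}\smallsetminus\{0\})$. The function
\[
 v(z)=\int K_0(|\tau||z'|)\,e^{i\tau\cdot z''}\beta(\tau)\,d\tau
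\]
is harmonic and lies in $\maK^0_{1-b}(\Omega_y)$ for every $b>0$. It belongs to the kernel of the limit problem if $a<0$, and it annihilates the range if $a>0$. By Theorem~\ref{thm.Fred}, the problem on $\Omega$ is not Fredholm for any $a$.\qed

\begin{corollary}
Suppose that $\Omega$ has no spine. Let $P$ be a second order system with coefficients smooth on $\overline\Omega$ whose form is coercive on $H^1_0(\Omega)$. Then there is $\eta_P>0$ such that
\[
 P:\{u\in\maK^{m+1}_{a+1}(\Omega),\ u=0\text{ on }\pa\Omega\}\to\maK^{m-1}_{a-1}(\Omega)
\]
is an isomorphism for all $m\ge0$ and $|a|<\eta_P$.
\end{corollary}

\begin{proof}
By \eqref{eq.Hardy}, $\mathring\maK^1_1=H^1_0(\Omega)$. The Lax--Milgram lemma gives the case $m=a=0$. The continuity of $r^{-a}Pr^a$ in $a$ gives small $|a|$, and Theorem~\ref{thm.reg} gives all $m$.
\end{proof}

\begin{examples}
For a polygon with angles $\alpha_i\ne\pi$ we obtain Kondratiev's value $\eta(\Omega)=\min_i\pi/\alpha_i$. For a polyhedron in $\RR^3$, $\eta(\Omega)$ is the least of the numbers $\pi/\theta$, over the dihedral angles $\theta$, and $(\lambda_K+1/4)^{1/2}$, over the vertex cones $K$.

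Suppose that the only singularity is the outward cusp $\{|x'|<x_n^2,\ x_n>0\}$. Then there is no singular tangent cone, and the Dirichlet problem is well posed for every $a$. For the corresponding inward cusp with $n\ge3$, the least value of $\eta_K$ comes from $K=\RR^{n-1}\smallsetminus\{0\}$, and $\eta(\Omega)=(n-3)/2$.

A semialgebraic Lipschitz domain never has a spine.
\end{examples}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

\bibitem{ADMV} P. Albin, P. Dimakis, R. Melrose and D. Vogan, Compactification of semi-simple Lie groups, arXiv:1910.02811.

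\bibitem{Am} H. Amann, Parabolic equations on uniformly regular Riemannian manifolds and degenerate initial boundary value problems, arXiv:1403.2418.

\bibitem{AGN} B. Ammann, N. Gro\ss e and V. Nistor, Analysis and boundary value problems on singular domains: an approach via bounded geometry, arXiv:1812.09898.

\bibitem{AIN} B. Ammann, A. D. Ionescu and V. Nistor, Sobolev spaces on Lie manifolds and regularity for polyhedral domains, \emph{Doc. Math.} 11 (2006), 161--206.

\bibitem{ALN1} B. Ammann, R. Lauter and V. Nistor, On the geometry of Riemannian manifolds with a Lie structure at infinity, \emph{Int. J. Math. Math. Sci.} (2004), 161--193.

\bibitem{ALN2} B. Ammann, R. Lauter and V. Nistor, Pseudodifferential operators on manifolds with a Lie structure at infinity, \emph{Ann. of Math.} 165 (2007), 717--747.

\bibitem{BMNZ} C. B\u acu\c t\u a, A. Mazzucato, V. Nistor and L. Zikatanov, Interface and mixed boundary value problems on $n$-dimensional polyhedral domains, \emph{Doc. Math.} 15 (2010), 687--745.

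\bibitem{BM} E. Bierstone and P. Milman, Arc-analytic functions, \emph{Invent. Math.} 101 (1990), 411--424.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem{CNQ} C. Carvalho, V. Nistor and Y. Qiao, Fredholm conditions on non-compact manifolds: theory and examples, \emph{Oper. Theory Adv. Appl.} 267 (2018), 79--122.

\bibitem{Da} M. Dauge, \emph{Elliptic boundary value problems on corner domains}, Lecture Notes in Math. 1341, Springer, 1988.

\bibitem{DV} M. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Nat. Acad. Sci. USA} 72 (1975), 780--783.

\bibitem{GN} N. Gro\ss e and V. Nistor, Uniform Shapiro--Lopatinski conditions and boundary value problems on manifolds with bounded geometry, \emph{Potential Anal.} 53 (2020), 407--447.

\bibitem{Ho} L. H\"ormander, \emph{The analysis of linear partial differential operators}, vols. I and III, Springer, 1983 and 1985.

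\bibitem{Kol} J. Koll\'ar, \emph{Lectures on resolution of singularities}, Ann. of Math. Studies 166, Princeton University Press, 2007.

\bibitem{Ko} V. A. Kondratiev, Boundary value problems for elliptic equations in domains with conical or angular points, \emph{Trans. Moscow Math. Soc.} 16 (1967), 227--313.

\bibitem{KZ} P. Koskela and X. Zhong, Hardy's inequality and the boundary size, \emph{Proc. Amer. Math. Soc.} 131 (2003), 1151--1158.

\bibitem{MR} V. Maz'ya and J. Rossmann, \emph{Elliptic equations in polyhedral domains}, Amer. Math. Soc., 2010.

\bibitem{NP} S. Nazarov and B. Plamenevsky, \emph{Elliptic problems in domains with piecewise smooth boundaries}, de Gruyter, 1994.

\bibitem{Ni} V. Nistor, Analysis on singular spaces: Lie manifolds and operator algebras, arXiv:1512.06575.

\bibitem{Pa} A. Parusi\'nski, Subanalytic functions, \emph{Trans. Amer. Math. Soc.} 344 (1994), 583--595.

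\bibitem{PR} A. Parusi\'nski and G. Rond, The Abhyankar--Jung theorem, \emph{J. Algebra} 365 (2012), 29--41.

\bibitem{RRS} V. Rabinovich, S. Roch and B. Silbermann, \emph{Limit operators and their applications in operator theory}, Birkh\"auser, 2004.

\end{thebibliography}

\end{document}
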